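\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\rad}{\mathsf r}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1 Step.}}
\DeclareMathOperator{\osc}{osc}

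\begin{document}
\title[Wright--Fisher common noise on a compact state space]{Mean field games with Wright--Fisher common noise on a compact state space: uniqueness up to a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar, Cecchin, Cohen and Delarue proved that a Wright--Fisher common noise, combined with a large forcing, makes the equilibrium of a finite state mean field game unique. We extend this to players who jump in an arbitrary compact metric space, for any noise intensity $\varepsilon>0$ and for costs that are only H\"older continuous. Our hypothesis is that an explicit entropy of the admissible jump rates is less than $\varepsilon^2/2$. For a constant forcing it gives a threshold that does not depend on the dimension of the state space. Without forcing, we show that uniqueness holds in all games with total jump rate at most $K$ if and only if $K\le\varepsilon^2/2$. The proof rests on a H\"older estimate for Moran particle systems, obtained by a change of measure along ancestral lines.
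\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be a compact metric space with a finite Borel measure $\nu$, and let $\cS$ be the set of probability measures on $E$. The model case for this paper is the following equation for $U^x(t,p)$, with $(t,x,p)\in[0,T]\times E\times\cS$:
\begin{equation}\label{eq:master}
\begin{split}
&\partial_tU^x-\frac12\int(U^x-U^z)_+^2\,\nu(dz)+f(t,x,p)+\kappa\int(U^z-U^x)\,\nu(dz)\\
&\quad+\iint\bigl[\kappa+(U^y-U^z)_+\bigr](\fd_z-\fd_y)U^x\,p(dy)\nu(dz)\\
&\quad+\varepsilon^2\int(\fd_x-\fd_y)U^x\,p(dy)+\frac{\varepsilon^2}2\iint(\fd^2_{yy}-\fd^2_{yz})U^x\,p(dy)p(dz)=0,
\end{split}
\end{equation}
with $U^x(T,p)=g(x,p)$. Here $\fd_z$ is the derivative in $p$ in the direction of the Dirac mass at $z$. This is the master equation of a mean field game (MFG) in which players control their jump rates at a quadratic cost, on top of an uncontrolled rate $\kappa\nu$ called the forcing. The last line comes from a Wright--Fisher common noise, which on a general space is the resampling noise of the Fleming--Viot process.

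For finite $E$, this game was introduced by Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD}. Their main result \cite[Theorem 3.2]{BCCD} gives a unique equilibrium, with no monotonicity assumption, when the forcing is large near the boundary of the simplex, $f$ is H\"older continuous and $g$ has two H\"older derivatives. We remove the finiteness of $E$ and ask only for H\"older continuity of $g$. In the case of \eqref{eq:master}, we obtain existence and uniqueness as soon as
\begin{equation}\label{eq:kappa}
\kappa>\frac{\nu_c(E)\,(\osc g+T\osc f)^2}{4\varepsilon^2},
\end{equation}
where $\nu_c$ is the nonatomic part of $\nu$. An arbitrarily small noise therefore restores uniqueness on a continuum of states if the forcing is large, and any positive forcing is enough if $\nu$ is carried by countably many states. Condition \eqref{eq:kappa} is an instance of a general criterion $\Theta<\varepsilon^2/2$ (Theorem \ref{thm:main}). The constant $\varepsilon^2/2$ cannot be increased (Theorem \ref{thm:sharp}). In particular we find the exact bound on the jump rates under which the noise restores uniqueness with no forcing at all.

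The proof in \cite{BCCD} combines the Schauder theory of Kimura operators \cite{EM} with a H\"older estimate proved by induction on the number of states. For finite dimensional diffusions of this type with strictly inward drift, continuity and H\"older estimates in the spirit of Krylov and Safonov \cite{KS} were obtained in \cite{ABBP} and \cite{ZD}. These tools depend on the dimension. Moreover, when $\nu$ is nonatomic, a change of the jump rates in general changes the law of the population into a singular one, so Girsanov's theorem does not apply directly. Our main idea is to fix a time $s$ and to change the rates only for the ancestors of the population at time $s$. At time $t<s$ there are about $2/(\varepsilon^2(s-t))$ of them, so the density grows like $(s-t)^{-2\Theta/\varepsilon^2}$. This singularity is integrable in $s$ exactly when $\Theta<\varepsilon^2/2$. The outcome is a growth lemma and then a H\"older estimate (Theorem \ref{thm:holder}). We work with Moran systems of $N$ particles throughout, and no Schauder theory is needed for the main theorem.

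MFGs go back to \cite{HMC,LL}. The model of \cite{BCCD} was derived from $N$-player games in \cite{BCCD2} and used to select equilibria in \cite{CD}. On continuous state spaces, uniqueness was restored by other infinite dimensional noises in \cite{Del} and, in dimension one, in \cite{DO}. Several of our tools come from population genetics. The relation between Moran systems and polynomials on $\cS$ is classical \cite[Chapter 10]{EK}, and our tagged player behaves like the lowest particle in the construction of \cite{DK}. Bernstein polynomials were used for Wright--Fisher equations with general drifts in \cite{CHS,KT}. The critical value $\varepsilon^2/2$ also appears in \cite{KPRS}, for Kingman's coalescent with fragmentation; see the discussion in \cite{KT}. Our counterexample adapts the subsolution method of \cite{JL} for the Keller--Segel system.

One question is left open. If $\nu_c\ne0$ and $\kappa>0$ is so small that our criterion fails, we do not know whether uniqueness holds. Note also that we solve \eqref{eq:master} in a probabilistic sense, and that uniqueness on a general $E$ is uniqueness in law.

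Section \ref{sec:model} presents the game and the results. Section \ref{sec:proof} proves the main theorem, assuming the H\"older estimate, which is established in Section \ref{sec:holder}. Section \ref{sec:sharp} contains the counterexample.

\medskip
\noindent\textbf{Notation.} We put $\sigma=\varepsilon^2/2$. The space $\cS$ carries the weak topology, $|p-q|=\sup_B|p(B)-q(B)|$ is the total variation distance, $\dirac_x$ is a Dirac mass and $\langle\chi,p\rangle=\int\chi\,dp$. For $\bz,\bz'\in E^N$, we write $\mu(\bz)=N^{-1}\sum_i\dirac_{z_i}$ and $D(\bz,\bz')=N^{-1}\#\{i:z_i\ne z_i'\}$, and $\bz^{i,z}$ is $\bz$ with $z_i$ replaced by $z$. The $\eta$-H\"older seminorm for $D$ is $[\,\cdot\,]_\eta$. Constants $C$ may change from line to line and never depend on $N$.

\section{Model and main results}\label{sec:model}
\subsection{The mean field game}
The data are a forcing $\varphi:E^2\times\cS\to\R_+$, a bound on the rates $M:E^2\to\R_+$, and costs $f:[0,T]\times E\times\cS\to\R$ and $g:E\times\cS\to\R$. We assume throughout that these four functions are continuous and that, for some $\gamma\in(0,1)$, the functions $\varphi,f,g$ are $\gamma$-H\"older in $p$ for the total variation distance, uniformly in the other variables.

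A \emph{rate field} is a Borel function $\alpha$ on $E^2$ with $0\le\alpha\le M$. A player who uses $\alpha$ jumps from $y$ to $dz$ at rate $[\varphi(y,z,p)+\alpha(y,z)]\nu(dz)$. A \emph{polynomial} is a function of the form
\[
\widehat w(x,p)=\int w(x,\bz)\,p^{\otimes N}(d\bz),\qquad w\in C(E\times E^N),\quad N\ge1.
\]
For rate fields $\alpha,\beta$ and a polynomial $\psi$, we set
\begin{align*}
\cL^\alpha\psi&=\sigma\iint(\fd^2_{yy}-\fd^2_{yz})\psi\,p(dy)p(dz)+\iint(\varphi+\alpha)(y,z)\,(\fd_z-\fd_y)\psi\,p(dy)\nu(dz),\\
\cL^{\alpha,x}\psi&=\cL^\alpha\psi+2\sigma\int(\fd_x-\fd_y)\psi\,p(dy),\\
\cA^{\alpha,\beta}\psi(x,p)&=\cL^{\alpha,x}\psi(x,p)+\int(\varphi+\beta)(x,z)\,[\psi(z,p)-\psi(x,p)]\,\nu(dz).
\end{align*}
All martingale problems below have the polynomials as test functions.

The operator $\cL^\alpha$ generates the population $P$. In \cite{BCCD} a tagged player $X$ carries a random mass that weights her cost. Once this mass is absorbed into the probability, the pair $(X,P)$ has generator $\cA^{\alpha,\beta}$, where $\beta$ is her own strategy; see Subsection \ref{sub:cor}. This form of the game makes sense on any $E$. Her cost from time $t$ is
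\[
J_t=\E\Bigl[g(X_T,P_T)+\int_t^T\Bigl(f(s,X_s,P_s)+\frac12\int\beta_s(X_s,z)^2\,\nu(dz)\Bigr)ds\Bigr].
\]
For $u:E\to\R$, the optimal rates and the Hamiltonian are
\begin{align*}
a[u](x,z)&=(u(x)-u(z))_+\wedge M(x,z),\\
H(t,x,p,u)&=f(t,x,p)+\int\Bigl\{(\varphi+a[u])(x,z)\,[u(z)-u(x)]+\frac12a[u](x,z)^2\Bigr\}\nu(dz).
\end{align*}
Writing $\overline\psi(p)=\int\psi(x,p)\,p(dx)$, the product rule gives
\begin{equation}\label{eq:inter}
\overline{\cA^{\alpha,\alpha}\psi}=\cL^\alpha\overline\psi .
\end{equation}

We use two notions of equilibrium. The first is the weak, open-loop form of the one in \cite{BCCD}.

\begin{definition}\label{def:sol}
Let $p_0\in\cS$. Consider a filtered probability space $(\Omega,(\mathcal F_t),\PP^\circ)$ with a subfiltration $(\cG_t)$, a continuous $\cG$-adapted process $P$ with $P_0=p_0$, a $\cG$-predictable rate field $\alpha$, and a pure jump process $X$ with intensity $\one_{\{z\ne X_{t-}\}}\nu(dz)$. For a $\cG$-predictable rate field $\beta$, let $\PP^\beta\ll\PP^\circ$ be the Girsanov transform that multiplies this intensity by $\varphi(X_{t-},z,P_t)+\beta_t(X_{t-},z)$, and let $J(\beta)$ be the cost $J_0$ under $\PP^\beta$. These objects form a \emph{solution from $p_0$} if:
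\begin{itemize}
\item[(i)] under each $\PP^\beta$, the pair $(X,P)$ solves the martingale problem for $\cA^{\alpha_t,\beta_t}$;
\item[(ii)] $P_t=\PP^\alpha(X_t\in\cdot\mid\cG_t)$ for every $t$, and $\PP^\circ\ll\PP^\alpha$ on $\cG_T$;
\item[(iii)] $J(\alpha)\le J(\beta)$ for every $\beta$.
\end{itemize}
\end{definition}

The absolute continuity in (ii) is automatic if $\varphi>0$, and it holds in the setting of \cite{BCCD}. Without forcing, a deviating player may populate a state that is empty in equilibrium. The strategy must then be specified off the equilibrium path too, which leads to the second notion.

\begin{definition}\label{def:perfect}
A \emph{perfect equilibrium} is a bounded Borel function $V$ on $[0,T]\times E\times\cS$ with the following property. For every $(t,x,p)$, the martingale problem for $\cA^{\alpha_s,\beta_s}$ with $\alpha_s=\beta_s=a[V(s,\cdot,P_s)]$ has a solution that starts from $(x,p)$ at time $t$ and satisfies $J_t=V(t,x,p)$.
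\end{definition}

Thus $V$ is the cost-to-go, and the rates minimize the Hamiltonian in every state. We assume no regularity of $V$ and no uniqueness for the martingale problem.

\subsection{Existence and uniqueness of an equilibrium}
For $c,b\ge0$, let $I(c|b)=c\log(c/b)-c+b$, with $I(0|b)=b$. For $0\le b_-\le b_+$, define
\[
\ell(b_-,b_+)=\frac{b_+-b_-}{\log(b_+/b_-)},\qquad \rad(b_-,b_+)=I\bigl(\ell(b_-,b_+)\,\big|\,b_+\bigr),
\]
with $\ell(0,b)=0$ and $\ell(b,b)=b$. Both functions are continuous, and $b_-\le\ell\le b_+$. If $b_->0$, then $I(\ell|b_-)=I(\ell|b_+)$. Since $I$ is convex and vanishes on the diagonal, $\ell$ minimizes $c\mapsto\max_{b\in[b_-,b_+]}I(c|b)$. Testing with $c=b_-$ and with the midpoint, we get
\begin{equation}\label{eq:rad}
I(\ell|b)\le\rad(b_-,b_+)\le\min\Bigl(b_+-b_-,\frac{(b_+-b_-)^2}{8b_-}\Bigr),\qquad b\in[b_-,b_+].
\end{equation}

Put $M_0=\osc g+T\osc f$ and $\overline M=M\wedge M_0$. For $\delta>0$ and $p\in\cS$, let
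\[
F_\delta(p)=\Bigl\{z\in E:\ p\{z\}+\nu\{z\}\int\varphi(y,z,p)\,p(dy)\ge\delta\Bigr\}.
\]
These are the states that are either occupied or fed by the forcing. There are at most $C/\delta$ of them. The quantity that governs uniqueness involves only the jumps to the other states:
\begin{equation}\label{eq:Theta}
\Theta=\inf_{\delta>0}\sup_{p\in\cS}\int_Ep(dy)\int_{E\setminus F_\delta(p)}\rad\bigl(\varphi(y,z,p),\,\varphi(y,z,p)+\overline M(y,z)\bigr)\,\nu(dz).
\end{equation}
By \eqref{eq:rad}, $\Theta\le K:=\sup_y\int M(y,z)\,\nu(dz)$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and assume that $\Theta<\varepsilon^2/2$ or $K\le\varepsilon^2/2$.
\begin{itemize}
\item[(a)] There is exactly one perfect equilibrium $U$. It is continuous and, for some $\eta\in(0,1)$,
\[
|U(t,x,p)-U(t,x,q)|\le C\min\bigl(|p-q|^\eta,\ (T-t)^{\eta-1}|p-q|\bigr).
\]
With $\alpha^*_t=a[U(t,\cdot,P_t)]$, the martingale problems for $\cL^{\alpha^*}$ and $\cA^{\alpha^*,\alpha^*}$ are well posed.
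\item[(b)] For any $p_0\in\cS$, every solution from $p_0$ satisfies $\alpha=\alpha^*$ almost everywhere for the measure $dt\,d\PP^\alpha\,P_t(dy)\,\nu(dz)$, and the law of $P$ under $\PP^\alpha$ is the solution of the martingale problem for $\cL^{\alpha^*}$. If $\varphi>0$, a solution from $p_0$ exists.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Theorem \ref{thm:main} applies in each of the following cases.
\begin{itemize}
\item[(i)] $\varphi\ge\kappa$, with $\kappa$ as in \eqref{eq:kappa}, whatever $E$ and $M$ are.
\item[(ii)] $E$ is finite and $M\le C\varphi$, as for players on a finite graph whose rates along the edges are bounded below.
\item[(iii)] The setting of \cite{BCCD}: $E$ is finite, $\nu$ is the counting measure and $\varphi(y,z,p)=\varphi(p_z)$, for a Lipschitz function $\varphi\ge0$ equal to $\kappa>0$ near $0$.
\end{itemize}
In case (iii), if $\kappa\ge\varepsilon^2/2$ and $p_0$ has positive entries, the game has a unique strong solution in the sense of \cite[Definition 2.6]{BCCD}.
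\end{corollary}

The last assertion contains \cite[Theorem 3.2]{BCCD}. The next result shows that the constant in Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
Let $\varepsilon>0$ and $K>\varepsilon^2/2$. Take $E=\{0,1\}$ with the counting measure, $\varphi=0$, $M(0,1)=K$ and $M=0$ elsewhere. There are $T>0$ and costs $f,g$, linear in $p$, for which $\Theta=K$ and the game has two perfect equilibria. At $(t,p)=(0,\dirac_0)$, the rate from $0$ to $1$ vanishes in the first and exceeds $\varepsilon^2/2$ in the second.
\end{theorem}

\subsection{The smoothing estimate}
A \emph{Moran chain} is a jump process $\bZ$ in $E^N$ with two kinds of moves. For each ordered pair $(i,j)$, at the times of an independent Poisson process of rate $\sigma$, particle $i$ takes the state of particle $j$. We call these events \emph{arrows}. In addition, particle $i$ \emph{mutates} to $dz$ at a bounded rate $\lambda^i_t(dz)$. For $x\in E$ and a continuous family of rate fields $\alpha(t,\bz)\le\overline M$, we denote by $\cM^{\alpha,x}$ the generator of the chain with
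\begin{equation}\label{eq:rates}
\lambda_t^i(dz)=2\sigma\dirac_x(dz)+\bigl[\varphi(z_i,z,\mu(\bz))+\alpha(t,\bz)(z_i,z)\bigr]\nu(dz).
\end{equation}

\begin{theorem}\label{thm:holder}
Assume $\Theta<\sigma$. There are $\eta\in(0,\gamma]$ and $C$, independent of $N$, $x$ and $\alpha$, with the following property. If $w\in C^1([0,T];C(E^N))$ satisfies $|w|\le1$, $|\partial_tw+\cM^{\alpha,x}w|\le1$ and $[w(T)]_\gamma\le1$, then $[w(t)]_\eta\le C$ for all $t\in[0,T]$.
\end{theorem}

\section{From the particle system to the mean field game}\label{sec:proof}
In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor}, assuming Theorem \ref{thm:holder}.

\subsection{A master equation for $N$ particles}
For $N\ge2$, let $v=v^N(t,x,\bz)$ solve
\begin{equation}\label{eq:vN}
\partial_tv+\cM^{a[v],x}v+H\bigl(t,x,\mu(\bz),v(t,\cdot,\bz)\bigr)=0,\qquad v(T,x,\bz)=g(x,\mu(\bz)),
\end{equation}
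where $a[v]$ stands for $a[v(t,\cdot,\bz)]$. This is an ordinary differential equation in $C(E^{N+1})$ with a locally Lipschitz field of linear growth, so it has a unique global solution. At a maximum of $v(t)$ over $(x,\bz)$ we have $\cM v\le0$ and $H\le f$. At a minimum the reverse inequalities hold. Hence
\[
\inf g+(T-t)\inf f\le v(t)\le\sup g+(T-t)\sup f,
\]
and so $a[v]\le\overline M$.

We often use the following \emph{basic coupling} of two Moran chains $\bZ,\bZ'$. They share their arrows. The two copies of particle $i$ mutate together at rate $\lambda^i\wedge\lambda'^i$, and their remaining mutations are made simultaneous as far as possible. If the two copies agree, they are then separated by a mutation at a rate at most
\begin{equation}\label{eq:sep}
\max\bigl\{(\lambda^i-\lambda'^i)_+(E),\ (\lambda^i-\lambda'^i)_-(E)\bigr\}.
\end{equation}
Write $D_s=D(\bZ_s,\bZ'_s)$ and $k_s=ND_s$. The arrows raise and lower $k$ by one, each at rate $\sigma k(N-k)$. In particular, starting from time $t$,
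\begin{equation}\label{eq:W1}
\E[D_s]\le D_t+C(s-t).
\end{equation}

\begin{lemma}\label{lem:bd}
Let $m\le N/2$ and let $\tau$ be the minimum of $T$ and the exit time of $(k_s)_{s\ge t}$ from $\{1,\dots,m-1\}$. Assume that, before $\tau$, \eqref{eq:sep} is at most $\sigma\theta_{k_s}$ for every agreeing particle, for some numbers $\theta_j\ge0$. Put $\pi_k=\prod_{j=1}^k(1+\theta_j/j)^{-1}$ and $S_k=\pi_0+\dots+\pi_{k-1}$. Then $S_{k_{s\wedge\tau}}$ is a supermartingale. If $k_t=k\le m$, then for any $c\ge0$,
\[
\PP(k_\tau=m)\le\frac{S_k}{S_m},\qquad \E\int_t^\tau c(k_s)\,ds\le\frac{2S_k}{\sigma N}\sum_{j=1}^{m-1}\frac{c(j)}{j\pi_{j-1}}.
\]
\end{lemma}

\begin{proof}
The count goes up at rate at most $\sigma(N-k)(k+\theta_k)$ and down at rate at least $\sigma(N-k)k$. If $\psi_0=0$ and $\psi_{k+1}-\psi_k=\pi_kw_k\ge0$, the drift of $\psi_{k_s}$ is therefore at most $\sigma k(N-k)\pi_{k-1}(w_k-w_{k-1})$. Take $w_k=1$ for the first two claims. For the last one take $w_k=\sum_{k<j<m}c(j)/[\sigma j(N-j)\pi_{j-1}]$, so that the drift is at most $-c(k)$ and $\psi_k\le w_0S_k$.
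\end{proof}

\begin{proposition}\label{prop:lip}
Under the assumptions of Theorem \ref{thm:main}, there is $\eta\in(0,\gamma]$ such that
\[
[v(t,x,\cdot)]_\eta\le C,\qquad [v(t,x,\cdot)]_1\le\Lambda(t):=C(T-t)^{\eta-1}.
\]
Moreover, the basic coupling of two chains with generator $\cM^{a[v],x}$ satisfies
\begin{equation}\label{eq:stab}
\sup_{s\in[t,T]}\E[D_s]+\E\int_t^TD_s^\eta\,ds\le CD_t.
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega_s=\sup_y|v(s,y,\bZ_s)-v(s,y,\bZ_s')|$. For an agreeing particle, \eqref{eq:sep} is at most
\begin{equation}\label{eq:sep2}
\min(K,C_1\omega_s)+CD_s^\gamma,
\end{equation}
and the chains stay together once they meet. By \eqref{eq:vN}, for any stopping time $\tau'\in[t,T]$,
\begin{equation}\label{eq:rep}
|v(t,x,\bz)-v(t,x,\bz')|\le\E[\omega_{\tau'}]+C\,\E\int_t^{\tau'}(\omega_s+D_s^\gamma)\,ds.
\end{equation}
Note also that adding $C(j/N)^\eta$ to $\theta_j$, for any fixed $\eta>0$, changes $\pi_k$ only by a bounded factor.

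\step{First} We prove the H\"older bound. If $\Theta<\sigma$, it follows from Theorem \ref{thm:holder}. Assume then that $K\le\sigma$. With $\tau$ as in Lemma \ref{lem:bd}, \eqref{eq:rep} and the regularity of $g$ give
\begin{equation}\label{eq:rep2}
|v(t,x,\bz)-v(t,x,\bz')|\le C\bigl(\PP(k_\tau=m)+\E[\tau-t]+(m/N)^\gamma\bigr).
\end{equation}
For a small $r>0$, let $\varpi(t)$ be the supremum of $|v(s,x,\bz)-v(s,x,\bz')|$ over $s\ge t$, $x\in E$ and $D(\bz,\bz')\le r$. We claim that $\varpi(0)\le\varpi_0:=\sigma/(2C_1)$ if $r$ is small enough, independently of $N$.

We may assume that $l=\lfloor Nr\rfloor\ge1$. Suppose that $\varpi(t)\le\varpi_0$. By \eqref{eq:sep2}, after time $t$ we may take $\theta_j=1/2$ for $j\le l$ and $\theta_j=1$ for $j>l$, up to the term $C(j/N)^\gamma$. Then $\pi_j\asymp(j+1)^{-1/2}$ for $j\le l$ and $\pi_j\asymp l^{1/2}/j$ for $j>l$. With $m=\lfloor N\sqrt r\rfloor$ and $k\le l$, Lemma \ref{lem:bd} yields $\PP(k_\tau=m)\le C/|\log r|$ and $\E[\tau-t]\le Cm/N$. By \eqref{eq:rep2}, $\varpi(t)\le C/|\log r|\le\varpi_0/2$ for small $r$. Since $\varpi$ is continuous and $\varpi(T)\le Cr^\gamma$, the claim follows.

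Now let $0<D(\bz,\bz')=d\le r^2$, and take $m=\lfloor N\sqrt d\rfloor\le l$. Then $\PP(k_\tau=m)\le Cd^{1/4}$ and $\E[\tau-t]\le Cd^{1/2}$. So \eqref{eq:rep2} gives the H\"older bound with $\eta=\min(1/4,\gamma/2)$.

\step{Second} We now know that $\omega_s\le CD_s^\eta$. By \eqref{eq:sep2} we may take $\theta_j=C(j/N)^\eta$, so that $\pi_j\asymp1$. With $R=m/N$, Lemma \ref{lem:bd} gives
\[
\E[D_{s\wedge\tau}]\le CD_t,\qquad\PP(k_\tau=m)\le CD_t/R,\qquad\E\int_t^\tau D_s^\eta\,ds\le CD_tR^\eta.
\]
The choice $m=\lfloor N/2\rfloor$ proves \eqref{eq:stab}. Next, use \eqref{eq:rep} with $\tau'=\tau\wedge s$ and average over $s\in[t,T]$. This gives
\[
|v(t,x,\bz)-v(t,x,\bz')|\le CR^\eta\,\PP(k_\tau=m)+\frac C{T-t}\E\int_t^\tau D_s^\eta\,ds\le CD_t\Bigl(R^{\eta-1}+\frac{R^\eta}{T-t}\Bigr).
\]
If $D_t\le(T-t)/(4T)$, we can choose $m$ with $D_t\le R\le1/2$ and $R\asymp T-t$, and the Lipschitz bound follows. Otherwise it follows from the H\"older bound.
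\end{proof}

\subsection{Passage to the limit}
Let $U^N(t)=\widehat{v^N(t)}$, and assume without loss of generality that $\Lambda\ge1$. We write $e_N(t)$ for deterministic functions that are uniformly bounded and tend to $0$ for each $t<T$. Then $\int_0^T\Lambda e_N\,dt\to0$.

Let $\bZ$ have law $p^{\otimes N}$, with expectation $\mathbf E$. Differentiating the integral that defines $\widehat w$ gives
\begin{equation}\label{eq:bern}
\cL^{\alpha,x}\widehat w(p)=\mathbf E\sum_{i=1}^N\int\bigl[w(\bZ^{i,z})-w(\bZ)\bigr]\Bigl\{\sigma\sum_j\dirac_{Z_j}+2\sigma\dirac_x+\bigl[\varphi(Z_i,z,p)+\alpha(Z_i,z)\bigr]\nu\Bigr\}(dz).
\end{equation}
By the Efron--Stein inequality and Proposition \ref{prop:lip}, $\mathbf E|v(t,y,\bZ)-U^N(t,y,p)|\le\Lambda(t)/\sqrt N$ for each $y$. The same holds for $y=Z_i$ up to an error $\Lambda(t)/N$, as one sees by replacing the $i$th entry of $\bZ$ with an independent copy. Also $\mu(\bZ)\to p$ in probability, uniformly in $p$. Comparing \eqref{eq:bern} with \eqref{eq:rates}, we obtain, for every rate field $\alpha$,
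\begin{equation}\label{eq:cons}
\bigl|\cL^{\alpha,x}\widehat w(p)-\mathbf E[\cM^{a[v],x}w(\bZ)]\bigr|\le[w]_1\Bigl(\iint\bigl|\alpha-a[U^N(t,\cdot,p)]\bigr|\,dp\,d\nu+e_N(t)\Bigr).
\end{equation}
In the same way, the mean of the last term in \eqref{eq:vN} is within $e_N(t)$ of $H(t,x,p,U^N(t,\cdot,p))$. Therefore
\begin{equation}\label{eq:approx}
\bigl|\partial_tU^N+\cL^{\alpha,x}U^N+H(t,x,p,U^N)\bigr|\le\Lambda(t)\Bigl(\iint\bigl|\alpha-a[U^N]\bigr|\,dp\,d\nu+e_N(t)\Bigr).
\end{equation}

The operator $\cL^{\alpha,x}$ satisfies the positive maximum principle. Indeed, its first order part is a derivative in a direction that points into $\cS$, and its second order part is the limit of $2\sigma n\,\mathbf E[\psi(\mu_n)-\psi(p)]$, where $\mu_n$ is the empirical measure of $n$ samples from $p$. Apply \eqref{eq:approx} to $N$ and $N'$, both times with $\alpha=a[U^N]$, at the extrema of $W=U^N-U^{N'}$ over $(x,p)$. This gives
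\[
\|W(t)\|_\infty\le\|W(T)\|_\infty+C\int_t^T\Lambda(s)\bigl(\|W(s)\|_\infty+e_N(s)+e_{N'}(s)\bigr)ds.
\]
By Gronwall's lemma, $U^N$ converges uniformly to a continuous function $U$ with $U(T)=g$. Samples from $p$ and $q$ can be coupled so that $\mathbf E[D]=|p-q|$. Hence Proposition \ref{prop:lip} gives the bounds in Theorem \ref{thm:main}(a).

Now let $(X,P)$ solve, from time $t$, the martingale problem for $\cA^{\alpha_s,\beta_s}$, with arbitrary adapted rate fields. Dynkin's formula for $U^N$ yields the verification formula
\begin{equation}\label{eq:verif}
J_t=\E[U(t,X_t,P_t)]+\E\int_t^T\bigl(\Delta_s(\beta)+R^N_s\bigr)ds+o(1),\qquad N\to\infty.
\end{equation}
Here $R^N_s=[\partial_tU^N+\cL^{\alpha_s,X_s}U^N+H(U)](s,X_s,P_s)$ does not involve $\beta$, and by \eqref{eq:approx},
\begin{equation}\label{eq:R}
|R_s^N|\le\Lambda(s)\Bigl(\iint|\alpha_s-\alpha_s^*|\,dP_s\,d\nu+e_N(s)\Bigr).
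\end{equation}
The term $\Delta_s(\beta)$ is the integral against $\nu(dz)$ of
\[
\Gamma=\tfrac12\bigl(\beta_s^2-(\alpha_s^*)^2\bigr)(X_s,z)+(\beta_s-\alpha_s^*)(X_s,z)\bigl[U(s,z,P_s)-U(s,X_s,P_s)\bigr].
\]
Since $\alpha^*$ minimizes the Hamiltonian,
\begin{equation}\label{eq:gap}
\tfrac12|\beta_s-\alpha_s^*|^2(X_s,z)\le\Gamma\le C|\beta_s-\alpha_s^*|(X_s,z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
\mbox{}

\step{First} We consider the martingale problems for $\cL^{\alpha^*}$ and $\cA^{\alpha^*,\alpha^*}$. These operators have continuous coefficients, vanish on constants and satisfy the positive maximum principle on a dense algebra of functions on a compact space. So solutions exist from any initial law, by \cite[Theorem 4.5.4]{EK}.

Fix a polynomial $\psi$ and $t'\le T$. Let $w^N$ solve the linear equation
\[
\partial_tw+\cM^{a[v],x}w+\int(\varphi+a[v])(x,z)\,[w(t,z,\bz)-w(t,x,\bz)]\,\nu(dz)=0,\qquad w(t',x,\bz)=\psi(x,\mu(\bz)),
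\]
with $\varphi$ evaluated at $\mu(\bz)$. It is bounded by $\|\psi\|_\infty$. By \eqref{eq:stab}, the quantity $L(t)=\sup_x[w^N(t,x,\cdot)]_1$ satisfies $L(t)\le C+C\int_t^{t'}L(s)\,ds$, so it is bounded. As above, \eqref{eq:cons} then gives $|(\partial_t+\cA^{\alpha^*,\alpha^*})\widehat w^N|\le e_N(t)$. Consequently, for every solution $(X,P)$,
\[
\E[\psi(X_{t'},P_{t'})\mid\mathcal F_t]=\mathsf T\psi(X_t,P_t),\qquad\mathsf T\psi:=\lim_N\widehat w^N(t).
\]
By \eqref{eq:inter}, every solution for $\cL^{\alpha^*}$ likewise satisfies $\E[\overline\psi(P_{t'})\mid\mathcal F_t]=\overline{\mathsf T\psi}(P_t)$. Both problems are therefore well posed. The last identity also shows that
\begin{equation}\label{eq:RP}
\overline{\mathsf T\psi}=\overline{\mathsf T\overline\psi}.
\end{equation}

\step{Second} We prove (a). Formula \eqref{eq:verif} with $\alpha=\beta=\alpha^*$ shows that $U$ is a perfect equilibrium. Let $V$ be another one, and put $\mathsf e(t)=\sup_{s\ge t}\|V(s)-U(s)\|_\infty$. Since $|a[V]-a[U]|\le2\mathsf e(s)$ at time $s$, \eqref{eq:verif}--\eqref{eq:gap} give $\mathsf e(t)\le C\int_t^T\Lambda(s)\mathsf e(s)\,ds$. Hence $V=U$.

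\step{Third} Take a solution from $p_0$, and let $\mathfrak m=ds\,d\PP^\alpha\,P_s(dy)\,\nu(dz)$. By Definition \ref{def:sol}(ii), we may replace $P_s(dy)$ by $\dirac_{X_s}(dy)$ when integrating $\cG$-predictable fields. Subtracting the linear equations satisfied by the Girsanov densities and using Gronwall's lemma in $L^1(\PP^\circ)$, we get the total variation bound
\begin{equation}\label{eq:TV}
|\PP^\beta-\PP^\alpha|\le C\int|\beta-\alpha|\,d\mathfrak m.
\end{equation}
Let now $\mathsf e(t)$ be the $\mathfrak m$-essential supremum of $|\alpha-\alpha^*|$ on $\{s>t\}$, with $\mathsf e(T)=0$. Suppose that $\mathsf e(t_1)=0$ and $\mathsf e:=\mathsf e(t)>0$ for some $t<t_1$. The set
\[
B=\{t<s\le t_1,\ |\alpha-\alpha^*|>\mathsf e/2\}
\]
has $\mathfrak m(B)>0$. Put $\beta=\alpha^*$ on $B\cup\{s>t_1\}$ and $\beta=\alpha$ elsewhere. Then $\PP^\beta=\PP^\alpha$ on $\mathcal F_t$, and $|\PP^\beta-\PP^\alpha|\le C\mathsf e\,\mathfrak m(B)$ by \eqref{eq:TV}. By \eqref{eq:R}, \eqref{eq:gap} and the absolute continuity in Definition \ref{def:sol}(ii), the variable $\Xi^N=\int_t^T(\Delta_s(\beta)+R_s^N)\,ds$ satisfies
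\[
|\Xi^N|\le C\mathsf e\int_t^{t_1}\Lambda(s)\,ds+o(1)\qquad\PP^\circ\text{-almost surely}.
\]
Using \eqref{eq:verif} for $\beta$ and for $\alpha$, we find
\begin{align*}
0\le J(\beta)-J(\alpha)&=(\E^\beta-\E^\alpha)[\Xi^N]+\E^\alpha\int_t^T\bigl(\Delta_s(\beta)-\Delta_s(\alpha)\bigr)ds+o(1)\\
&\le\Bigl(C\int_t^{t_1}\Lambda(s)\,ds-\frac18\Bigr)\mathsf e^2\,\mathfrak m(B)+o(1).
\end{align*}
This is impossible if $t_1-t$ is less than a fixed constant. After finitely many steps we get $\mathsf e(0)=0$. Conditioning on $\cG_t$ and using \eqref{eq:inter}, we see that $P$ solves the martingale problem for $\cL^{\alpha^*}$ under $\PP^\alpha$.

\step{Fourth} Assume $\varphi>0$. Let $(X,P)$ solve the martingale problem for $\cA^{\alpha^*,\alpha^*}$, with $P_0=p_0$ and $X_0$ of law $p_0$. By the form of the generator, $P$ is continuous and $X$ is a pure jump process. Its intensity with respect to $\nu$ is bounded below, so Girsanov's theorem defines an equivalent measure $\PP^\circ$. Changing the intensity of $X$ does not affect the drift of the continuous process $P$, which gives (i).

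Let $\cG$ be the filtration of $P$. By \eqref{eq:RP} and induction on $n$, the conditional law of $X_{t_n}$ given $P_{t_1},\dots,P_{t_n}$ is $P_{t_n}$ whenever $0=t_1<\dots<t_n$. This is the argument of \cite{RP}, and it proves (ii). Finally, (iii) follows from \eqref{eq:verif}--\eqref{eq:gap}. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sub:cor}
In case (i), $F_\delta(p)$ contains every atom of $\nu$ of mass at least $\delta/\kappa$. So \eqref{eq:rad} gives $\Theta\le\nu_c(E)M_0^2/(8\kappa)<\sigma$. In case (ii), each $z\notin F_\delta(p)$ contributes at most $C\delta$ to \eqref{eq:Theta}, so $\Theta=0$. In case (iii), $F_\delta(p)=E$ for all $p$ if $\delta$ is small, so $\Theta=0$ for every $M$. In that case $v^N$, and hence $U$, is the same for all constants $M\ge M_0$.

It remains to compare with the strong solutions of \cite{BCCD}. Let $\kappa\ge\varepsilon^2/2$ and let $p_0$ have positive entries. By \cite[Proposition 2.2]{BCCD}, for each bounded feedback $\alpha$ the population equation has a unique strong solution $P$, whose entries stay positive. Write it as $dP^i=b^i\,dt+d\mathsf m^i$. Then $b^i\ge-CP^i$ and $d\langle\mathsf m^i,\mathsf m^j\rangle=\varepsilon^2P^i(\delta_{ij}-P^j)\,dt$. Let $\cG$ be the Brownian filtration.

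Adjoin an independent chain $X$ with unit rates and initial law $p_0$. Let $Y_0=1$ and $dY=Y\,d\mathsf m^i/P^i$ while $X=i$. During a stay at $i$ that begins at time $s$,
\[
\frac{Y_t}{Y_s}=\frac{P^i_t}{P^i_s}\exp\Bigl(-\int_s^t\frac{b^i_u}{P^i_u}\,du\Bigr)\le\frac{e^{CT}}{P_s^i}.
\]
Thus $Y$ is a true martingale. Let $\PP^\circ$ have density $Y_T$. While $X=i$, Girsanov's theorem adds the drift $\varepsilon^2(\delta_{ij}-P^j)$ to $P^j$. This gives Definition \ref{def:sol}(i).

Let $L^\beta$ be the density process of $\PP^\beta$ with respect to $\PP^\circ$, and let $Q^i_t$ be the average of $L_t^\beta Y_t\one_{\{X_t=i\}}$ over the path of $X$. Denote by $\mathcal E^i$ the stochastic exponential of $\int d\mathsf m^i/P^i$. The ratio $Y/\mathcal E^{X}$ changes only at the jumps of $X$, so $Q^i/\mathcal E^i$ solves a pathwise forward equation. In terms of $Q$, that equation reads
\[
dQ^i=\sum_j\bigl[Q^j(\varphi(P^i)+\beta(j,i))-Q^i(\varphi(P^j)+\beta(i,j))\bigr]dt+\frac{Q^i}{P^i}\,d\mathsf m^i.
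\]
This is the equation of the tagged player in \cite{BCCD}, so $J(\beta)$ is the cost used there. For $\beta=\alpha$ we have $Q=P$, which gives Definition \ref{def:sol}(ii).

Every strong solution is therefore a solution from $p_0$, for any large constant $M$. By Theorem \ref{thm:main}(b) it uses $\alpha^*$, and pathwise uniqueness identifies $P$. Conversely, the strong solution driven by $\alpha^*$ is an equilibrium, by \eqref{eq:verif} with $M$ arbitrarily large. \qed

\section{Proof of the a priori H\"older estimate}\label{sec:holder}
Throughout this section $\Theta<\sigma$, and $\PP$ is the law of the Moran chain with the rates \eqref{eq:rates}, which we call the \emph{true} rates. No constant depends on $N$, $x$ or $\alpha$. The key statement is the following growth lemma, in which time is counted from an arbitrary origin.

\begin{proposition}\label{prop:growth}
There are $A\ge4$, $k_0\ge1$ and $r_0,c>0$ such that the following holds. Let $k_0/N\le r\le r_0$, $h=Ar$ and $\bz\in E^N$. There is a probability measure $\Pi$ on $[h/2,h]\times E^N$ such that, for every closed subset $B$ with $\Pi(B)\ge1/2$ and every $\bz'$ with $D(\bz,\bz')\le r$,
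\[
\PP\bigl((s,\bZ_s)\in B\text{ for some }s\mid\bZ_0=\bz'\bigr)\ge c.
\]
\end{proposition}

\subsection{Derivation of Theorem \ref{thm:holder}}
Let $\eta\le\gamma$ and $\mathsf H=\sup_t[w(t)]_\eta$, which is finite because $D\ge1/N$ off the diagonal. Fix $t$ and $\bz\ne\bz'$. Put $d=D(\bz,\bz')$, $r=k_0d$ and $h=Ar$. If $r>r_0$, then $|w(t,\bz)-w(t,\bz')|\le Cd^\eta$ since $w$ is bounded. If $t+h>T$, the same bound follows from \eqref{eq:W1} and the regularity of $w(T)$.

In the remaining case, concavity gives $D^\eta\le d^\eta+\eta d^{\eta-1}D$. Define the continuous functions
\[
w_1(\mathbf y)=\min_{\mathbf y'\in E^N}\bigl\{w(t+h,\mathbf y')+\mathsf H\eta d^{\eta-1}D(\mathbf y,\mathbf y')\bigr\},\qquad w_2=w(t+h)-w_1.
\]
Then $[w_1]_1\le\mathsf H\eta d^{\eta-1}$ and $0\le w_2\le\mathsf Hd^\eta$. By \eqref{eq:W1}, the means of $w_1(\bZ_{t+h})$ for the chains started from $\bz$ and $\bz'$ at time $t$ differ by at most $C_2\eta\mathsf Hd^\eta$, with $C_2$ independent of $\eta$.

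For $w_2$, consider $W(s,\mathbf y)=\E[w_2(\bZ_{t+h})\mid\bZ_{t+s}=\mathbf y]/(\mathsf Hd^\eta)$. It is continuous, takes values in $[0,1]$, and is a martingale along the chain. One of the closed sets $\{W\ge1/2\}$ and $\{W\le1/2\}$ has $\Pi$-measure at least $1/2$. By Proposition \ref{prop:growth} and optional stopping, $W(0,\bz)$ and $W(0,\bz')$ are either both at least $c/2$ or both at most $1-c/2$. Altogether,
\[
|w(t,\bz)-w(t,\bz')|\le2h+(C_2\eta+1-c/2)\,\mathsf Hd^\eta.
\]
If $C_2\eta\le c/4$, the three cases give $\mathsf H\le C+(1-c/4)\mathsf H$. \qed

\subsection{Proof of Proposition \ref{prop:growth}}
We write $\mu_t=\mu(\bZ_t)$. The constant $r_0$ is chosen last, so $h\le1$ may be taken as small as needed.

\step{First} We freeze the coefficients. Choose $\delta,\vartheta>0$ such that the supremum in \eqref{eq:Theta} is at most $\sigma-5\vartheta$. Let $p=\mu(\bz)$, $F=F_\delta(p)$ and $\varphi_p=\varphi(\cdot,\cdot,p)$. For $\xi>0$, define on $E^2$
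\[
b_-=(\varphi_p-\xi)\one_{\{\varphi_p\ge2\xi\}},\qquad b_+=\varphi_p+\xi+\overline M,\qquad\ell=\ell(b_-,b_+),
\]
and put $\chi(y)=\int_{E\setminus F}\rad(b_-,b_+)(y,z)\,\nu(dz)$. By the continuity of $\rad$, we can fix $\xi$, independent of $p$, so that $\langle\chi,p\rangle\le\sigma-4\vartheta$. Call $q\in\cS$ \emph{good} if
\[
\|\varphi_q-\varphi_p\|_\infty\le\xi,\qquad\langle\chi,q\rangle\le\sigma-3\vartheta,\qquad F\subset F_{\delta/2}(q).
\]
Since $\varphi$ is uniformly continuous and $\#F\le C$, a measure $q$ is good as soon as the integrals of $C$ given Borel functions, bounded by $C$, against $q-p$ are all less than $1/C$ in absolute value. Along a Moran chain with bounded mutation rates, each such integral has bounded drift and bounded rate of quadratic variation. Let $\rho$ be the first time at which $\mu_t$ is not good. By Doob's inequality, for every such chain started from $\bz'$,
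\begin{equation}\label{eq:good}
\{\rho\le h\}\text{ has probability at most }Ch.
\end{equation}

We introduce two more sets of mutation rates. In both, every particle mutates to each $z\in F$ at rate $2\sigma$, and the term $2\sigma\dirac_x$ is kept if $x\notin F$. They differ in the density with respect to $\nu$ on $E\setminus F$.
\begin{itemize}
\item For the \emph{intermediate} rates, it is the projection $b^i_t(z)$ of the true density $\varphi+\alpha$ onto the interval $[b_-,b_+](z_i,z)$. This equals the true density when $\mu_t$ is good.
\item For the \emph{reference} rates, it is $\ell(z_i,z)$. The mutation rate of a particle then depends only on its own state.
\end{itemize}
Let $\Pi$ be the law of $(s,\overline{\bZ}_s)$, where $\overline\bZ$ is the reference chain started from $\bz$ and $s$ is independent and uniform on $[h/2,h]$.

Fix $t_1\in[0,r]$, to be chosen in the fourth step. Let $\Q$ and $\overline\Q$ be the laws of the chains that start from $\bz'$, use the true rates up to $t_1$, and then use the intermediate and the reference rates respectively. Let $\tau$ be the hitting time of $B$.

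\step{Second} For $t\le s$, let $\cI_t^s$ be the set of labels at time $t$ of the ancestors of the particles at time $s$, found by following the arrows backward. Let $n_t^s=\#\cI_t^s$. The set $\cI_t^s$ depends only on the arrows in $(t,s]$, and it is uniformly distributed given $n^s_t$. As a function of $u=s-t$, the number $n^s_t$ is a death process with rates $\sigma n(n-1)$. So it is dominated by the block count $\mathsf n_u$ of Kingman's coalescent started from infinity. Recall that $\sigma u\,\mathsf n_u\to1$ almost surely as $u\downarrow0$; see for instance \cite{Ald}. Hence, with probability tending to $1$ as $h\to0$, uniformly in $N$ and $s\le h$,
\begin{equation}\label{eq:king}
n_t^s\le\frac1{(\sigma-\vartheta)(s-t)}\qquad\text{for all }t\in[0,s).
\end{equation}
By Jensen's inequality, $\frac d{du}\E[n]\le-\sigma(\E[n]-1)^2$. So we also have $\E[n_t^s]\le C/(s-t)$.

Apply the basic coupling to the $\overline\Q$-chain and $\overline\bZ$. After $t_1$, no mutation separates agreeing particles. The two chains thus coincide at time $s\ge h/2$, unless $\cI^s_{t_1}$ contains a particle on which they disagree at time $t_1$. By \eqref{eq:W1}, this has probability at most $\E[D_{t_1}]\,\E[n_{t_1}^s]\le C/A$. We fix $A$ so large that
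\begin{equation}\label{eq:ref}
\frac2h\int_{h/2}^h\overline\Q\bigl((s,\bZ_s)\in B\bigr)\,ds\ge\frac25.
\end{equation}

\step{Third} We change the measure along the ancestral lines. Fix $s\in[h/2,h]$. We work in the filtration in which all the arrows are known at time $0$ and the mutations are revealed as they occur. Let $\Q^s$ be defined like $\Q$, except that, at each time $t\in(t_1,s]$, the particles in $\cI_t^s$ use the reference rates.

An ancestor only ever copies an ancestor, and its mutation rate depends only on its own state. So the arrows and the states $(Z^i_t:i\in\cI^s_t,\ t_1\le t\le s)$ have the same joint law under $\Q^s$ as under $\overline\Q$. In particular, this holds for $\bZ_s$.

Wherever $\ell>0$, both $\ell$ and $b^i_t$ lie in $[\xi,C]$. Hence $\Q^s\ll\Q$, with density process
\[
L_t=\prod\frac\ell{b^i_u}\cdot\exp\Bigl(-\int_{t_1}^t\sum_{i\in\cI^s_u}\int_{E\setminus F}(\ell-b_u^i)\,d\nu\,du\Bigr),\qquad t\in[t_1,s].
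\]
The product is over the mutations of ancestors during $(t_1,t]$ whose rate has been changed. For $q\in(0,1)$, the process
\[
L_t^q\exp\Bigl(-\int_{t_1}^t\sum_{i\in\cI_u^s}\int_{E\setminus F}\bigl[\ell\bigl((\ell/b_u^i)^q-1\bigr)-q(\ell-b_u^i)\bigr]d\nu\,du\Bigr)
\]
is a $\Q^s$-martingale. The square bracket is at most $qI(\ell|b^i_u)+C_3q^2$. Fix $q$ with $C_3q\,\nu(E)\le\vartheta$. By \eqref{eq:rad} and the maximal inequality, with $\Q^s$-probability at least $19/20$,
\begin{equation}\label{eq:logL}
\log L_t\le C+\int_{t_1}^t\sum_{i\in\cI_u^s}\bigl(\chi(Z^i_u)+\vartheta\bigr)du\qquad\text{for all }t\in[t_1,s].
\end{equation}

Under $\overline\Q$, the set $\cI_u^s$ is independent of $\bZ_u$. The variance bound for sampling without replacement gives
\[
\E^{\overline\Q}\int_{t_1}^s\Bigl|\sum_{i\in\cI_u^s}\chi(Z^i_u)-n_u^s\langle\chi,\mu_u\rangle\Bigr|\,du\le C\int_{t_1}^s\E[n_u^s]^{1/2}\,du\le C\sqrt h.
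\]
Together with \eqref{eq:good}, this shows that the event
\begin{equation}\label{eq:lln}
\int_{t_1}^s\Bigl(\sum_{i\in\cI_u^s}\chi(Z_u^i)-(\sigma-3\vartheta)n_u^s\Bigr)_+du\le1
\end{equation}
has $\overline\Q$-probability at least $1-C\sqrt h$. It involves only the ancestors, so it has the same probability under $\Q^s$. We combine \eqref{eq:king}, \eqref{eq:logL} and \eqref{eq:lln}. For small $h$, with $\Q^s$-probability at least $9/10$,
\[
L_t\le C\Bigl(\frac h{s-t}\Bigr)^{\varrho}\quad\text{for all }t\in[t_1,s),\qquad\varrho=\frac{\sigma-2\vartheta}{\sigma-\vartheta}<1.
\]
If $s$ is not an atom of the law of $\tau$ under $\Q$, it follows that
\[
\overline\Q\bigl((s,\bZ_s)\in B\bigr)=\Q^s\bigl((s,\bZ_s)\in B\bigr)\le\Q^s(\tau<s)\le\frac1{10}+C\,\E^\Q\Bigl[\Bigl(\frac h{s-\tau}\Bigr)^\varrho\one_{\{\tau<s\}}\Bigr].
\]
Neither $\Q$ nor $\tau$ depends on $s$, and $\varrho<1$. Averaging over $s$ and using \eqref{eq:ref}, we obtain
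\begin{equation}\label{eq:c1}
\Q(\tau\le h)\ge c_1>0,
\end{equation}
with $c_1$ independent of $t_1$ and $k_0$.

\step{Fourth} We show that the states of $F$ are well occupied. The idea of first letting the inward drift act for a while is taken from \cite{ABBP,ZD}. For $z\in F$, let $m_t=m_t^z$ be the number of particles at $z$. Under the true rates and before $\rho$, this number goes up at rate at least $\sigma m(N-m)+N\delta/2-Cm$, and down at rate at most $\sigma m(N-m)+Cm$.

Let $\zeta=\min(1/2,\delta/(4\sigma))$, $\pi_m=\prod_{j=1}^m(1+\zeta/j)^{-1}\asymp(m+1)^{-\zeta}$ and $S_m=\pi_0+\dots+\pi_{m-1}$. Since $m(\pi_m-\pi_{m-1})=-\zeta\pi_m$ for $m\ge1$, the drift of $S_{m_t}$ is at least $N\delta\pi_m/4-CN^{1-\zeta}$. On the other hand, $S$ is concave and increasing, and $\E[m_{r\wedge\rho}]\le m_0+CNr$. So $\E[S_{m_{r\wedge\rho}}]-S_{m_0}\le C(Nr)^{1-\zeta}$. It follows that
\[
\E\int_0^{r\wedge\rho}(m_t+1)^{-\zeta}\,dt\le Cr(Nr)^{-\zeta}.
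\]
We can therefore choose $t_1\in[0,r]$ such that
\[
\sum_{z\in F}\E\bigl[(m^z_{t_1}+1)^{-\zeta}\one_{\{t_1<\rho\}}\bigr]\le C(Nr)^{-\zeta}.
\]

After $t_1$, under $\Q$, the number $m$ goes up at rate exactly $\sigma(N-m)(m+2)$. The drift of $1/(m+1)$ is then at most $C/(m+1)$. By concavity, $e^{-Ct}(m_t+1)^{-\zeta}$ is a supermartingale. For $\iota>0$, let $\rho'$ be the minimum of $\rho$ and the first time $t\ge t_1$ at which $m_t^z+1\le\iota Nr$ for some $z\in F$. The maximal inequality and \eqref{eq:good} give $\Q(\rho'\le h)\le C\iota^\zeta+Ch$. We fix $\iota$ small, put $k_0=2/\iota$, and take $r_0$ small. By \eqref{eq:c1},
\begin{equation}\label{eq:c2}
\Q(\tau\le h<\rho')\ge c_1/2.
\end{equation}

\step{Fifth} We now forget the arrows and regard $\PP$ and $\Q$ as laws of the path of $\bZ$. Before $\rho'$, they differ only after $t_1$, and only in the rates at which a particle moves to a state $z\in F$. These rates include the moves due to arrows. So both lie in $[\sigma m^z,\sigma m^z+C]$, where $m^z\ge\iota Nr/2$. Call them $\lambda_\PP$ and $\lambda_\Q$. Summing over the particles and over $F$, we get
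\[
\sum\frac{(\lambda_\Q-\lambda_\PP)^2}{\lambda_\PP}\le\frac C{\iota r}.
\]
The density of $\Q$ with respect to $\PP$ at time $h\wedge\rho'$ therefore has second moment at most $e^{CA/\iota}$. By \eqref{eq:c2} and the Cauchy--Schwarz inequality, $\PP(\tau\le h)\ge e^{-CA/\iota}c_1^2/4$. \qed

\section{Sharpness of the threshold}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}. After multiplying time by $\sigma$, and dividing rates and values by $\sigma$, we may assume that $\sigma=1<K$. Write $y=p\{1\}$. We take $f=g=C_0y$ in state $0$ and $f=g=0$ in state $1$, with $C_0\ge K$ and $T\le1$ chosen below. Then $\Theta=K$, the supremum being attained at $\dirac_0$.

We look for equilibria that vanish in state $1$. Put $a(u)=u_+\wedge K$, $G(u)=\int_0^ua$ and $b(y,u)=a(u)(1-y)-2y$. The master equation in state $0$ reads
\begin{equation}\label{eq:1d}
\mathcal Nu:=\partial_tu+y(1-y)\partial_y^2u+b(y,u)\partial_yu-G(u)+C_0y=0,\qquad u(T,y)=C_0y.
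\end{equation}
For a diffusion on $[0,1]$ with variance $2y(1-y)$, we call an endpoint \emph{repulsive} if the inward drift is at least $1$ at all nearby interior points. By comparison and Feller's test, a repulsive endpoint is not reached from the interior.

\step{First} We construct the solution that is absorbed at $0$. Let $I_j\uparrow(0,1)$ be compact intervals, and let $0\le\chi_j\le1$ be an increasing sequence of smooth cutoffs, supported inside $I_j$ and equal to $1$ on $I_{j-1}$. Solve \eqref{eq:1d} on $I_j$ with zero lateral data, replacing $C_0y$ by $C_0y\chi_j$ in both places. This problem is uniformly parabolic and has a classical solution $u_j$; see \cite[Chapter V]{LSU}. By comparison, $0\le u_j\le u_{j+1}\le2C_0$. By interior estimates, $u=\lim u_j$ is continuous on $[0,T]\times(0,1)$ and locally Lipschitz in $y$, and the convergence is locally uniform. Set $u(t,0)=0$.

For $y\in(0,1)$, let $Y$ solve
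\[
dY_s=b(Y_s,u(s,Y_s))\,ds+\sqrt{2Y_s(1-Y_s)}\,dW_s,\qquad Y_t=y,
\]
with absorption at $0$. It does not reach $1$, which is repulsive. We claim that
\begin{equation}\label{eq:mart}
u(s,Y_s)+\int_t^s\bigl[C_0Y_{s'}-G(u(s',Y_{s'}))\bigr]ds'\quad\text{is a martingale}.
\end{equation}
The analogous property holds for $u_j$ and the corresponding diffusion $Y^j$, driven by $W$ and stopped on leaving $I_j$. Up to that time, $Y^j\le Y$ by comparison. If $Y_s=0$, then $Y^j$ has been stopped before $Y$ is absorbed, and $u_j(s,Y^j_s)=0$. Before absorption, $Y^j\to Y$ locally uniformly, in probability. So \eqref{eq:mart} follows by dominated convergence.

\step{Second} We show that, for suitable $T$ and $C_0$,
\begin{equation}\label{eq:jump}
\inf\bigl\{a(u(t,y)):\ t\le T/2,\ 0<y<1\bigr\}>1.
\end{equation}
Fix $q\in(1,K)$, and let $u_*>0$ solve $G(u_*)=qu_*$. Then $a(u_*)>q$. Let $\Phi:\R\to(0,u_*)$ be an increasing solution of $\Phi'=q\Phi-G(\Phi)$. It tends to $u_*$ at $+\infty$, and for some $\theta>0$,
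\[
\Phi(\xi)\le Ce^{q\xi},\qquad\Phi'(\xi)\le Ce^{-\theta\xi},\qquad\Phi''=(q-a(\Phi))\Phi'.
\]
Let $\rho(t)=e^{-K(T-t)}$, and choose $T$ so that $(1-\rho(0))K\le(q-1)/2$. Since $a$ is concave on $\R_+$,
\begin{equation}\label{eq:conc}
a(\rho w)\ge a(w)-(q-1)/2\qquad\text{for }w\ge0.
\end{equation}
Fix $n$ with $(n-1)\theta\ge2$. For $\lambda_0\in(0,1]$, put
\[
\lambda(t)=\lambda_0+(t-T/2)_+^n,\qquad\underline u(t,y)=\rho(t)\,\Phi\bigl(\log(y/\lambda(t))\bigr),\qquad\underline u(t,0)=0.
\]
We use \eqref{eq:conc}, $G(\underline u)\le K\underline u$ and $\lambda'/\lambda\le n\lambda^{-1/n}$. They give
\[
\mathcal N\underline u\ge\rho\Phi'\Bigl[\frac{(q-1)(1-y)}{2y}-2-\frac{\lambda'}\lambda\Bigr]+C_0y\ge\rho\Phi'\Bigl[\frac{q-1}{2y}-\frac C{\lambda^{1/n}}\Bigr]+C_0y.
\]
The last bracket is nonnegative for $y\le c\lambda^{1/n}$, with $c=(q-1)/(2C)$. For larger $y$ we have $\Phi'\le C(\lambda/y)^\theta\le C\lambda^{2/n}$, so the negative term is at most $Cy$ in absolute value. Also $\underline u(T,y)\le Cy$. These constants do not depend on $\lambda_0$ or $C_0$. For $C_0$ large, we thus have $\mathcal N\underline u\ge0$ and $\underline u(T)\le u(T)$ for every $\lambda_0$.

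For fixed $\lambda_0$, the functions $\partial_y\underline u$ and $y\partial_y^2\underline u$ are bounded. Put $\Xi_s=(\underline u-u)(s,Y_s)$. By It\^o's formula and \eqref{eq:mart}, $\Xi_s-\int_t^sc_{s'}\Xi_{s'}\,ds'$ is a submartingale for some bounded process $c$, because $b$ and $G$ are Lipschitz in $u$. Since $\Xi_T\le0$, we get $\Xi_t\le0$. Letting $\lambda_0\to0$ gives $u(t,y)\ge\rho(t)u_*$ for $t\le T/2$ and $0<y<1$. By \eqref{eq:conc}, $a(u)\ge(q+1)/2$ there. This proves \eqref{eq:jump}.

\step{Third} We define the two equilibria. Both vanish in state $1$. In state $0$, both equal $u$ for $0<y<1$, and both equal $\liminf_{y\uparrow1}u(t,y)$ at $y=1$. At $y=0$ we put
\[
V_1(t,0,\dirac_0)=0,\qquad V_2(t,0,\dirac_0)=\one_{\{t<T/2\}}\liminf_{y\downarrow0}u(t,y).
\]
By \eqref{eq:jump}, the rates at $(0,\dirac_0)$ are as stated in the theorem. We check Definition \ref{def:perfect}.

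Start with $X_t=0$ and $0<y<1$. Run $Y$ as in the first step, and let $X$ jump to $1$ at rate $a(u(s,Y_s))$. After the jump, continue with the drift $(a(u)+2)(1-Y)$, for which $0$ is repulsive and $1$ is absorbing. By \eqref{eq:jump}, the point $0$ is not visited up to time $T/2$. So this process solves the martingale problem for both $V_1$ and $V_2$. Since $G(u)=ua(u)-a(u)^2/2$, integration by parts in \eqref{eq:mart} gives
\[
u(t,y)=\E\Bigl[e^{-\int_t^Ta(u)}C_0Y_T+\int_t^Te^{-\int_t^sa(u)}\Bigl(C_0Y_s+\frac12a(u)^2\Bigr)ds\Bigr],
\]
where $Y$ is the diffusion of the first step. The right side is the cost $J_t$. Starting from $X_t=1$ and $y>0$, we use the same dynamics, and the cost is zero. From $(x,y)=(0,0)$, the constant process has zero cost. It solves the martingale problem for $V_1$, and also for $V_2$ if $t\ge T/2$.

Three starting points remain: $(x,y)=(0,1)$, $(x,y)=(1,0)$, and $(x,y)=(0,0)$ for $V_2$ with $t<T/2$. In each case $y$ is a repulsive endpoint, until time $T/2$ in the last case. Choose interior points $y_j\to y$, along which the lower limit above is attained if $x=0$. Keep the state of the player frozen at $x$. Stop the diffusions started from $y_j$ when they leave a small neighborhood of $y$, or at time $T/2$ in the last case. Take a joint weak limit point of these processes and their stopping times.

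The distance to $y$ dominates a Wright--Fisher diffusion started from $0$ with drift $1-y$, which is positive at all later times. The limit therefore lies in $(0,1)$ at all times $s>t$. There $u$ is continuous, so the martingale problem passes to the limit. If $x=0$, so does \eqref{eq:mart} for $s>t$, with mean $\lim_ju(t,y_j)$. After the stopping time we continue from the interior point reached, and we add the jump of $X$ as before. This gives a solution with the required cost. \qed

\end{document}
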